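# Complex Hessian equations on compact Hermitian manifolds: sharp Hölder estimates and the uniqueness problem for viscosity solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Xu proved that complex Hessian equations with determinant domination and positive continuous right-hand side have continuous viscosity solutions on compact Hermitian manifolds. We allow the right-hand side to vanish and give a necessary and sufficient condition for solvability. We show that every solution is Hölder continuous, with a range of exponents that is optimal for this class of equations. We also settle their question on uniqueness and on strict monotonicity of the solvability constant. The answer is yes for the $\sigma_k$-equations, and no in general.

## 1. Introduction

Let $(M,\omega)$ be a compact connected Hermitian manifold of dimension $n\ge2$, and let $\chi$ be a smooth real $(1,1)$-form. Write $dd^c=i\partial\bar\partial$ and $\chi_u=\chi+dd^cu$. Let $\lambda(\beta)$ denote the eigenvalues of a $(1,1)$-form $\beta$ with respect to $\omega$. We keep the hypotheses of [CX1] throughout:

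* $\Gamma$ is a closed convex symmetric cone with $[0,\infty)^n\subset\Gamma\subset\{\sum\lambda_i\ge0\}$, and $\lambda(\chi)\in\operatorname{Int}\Gamma$.
* $f\in C(\Gamma)$ is symmetric, concave, homogeneous of degree one, and zero on $\partial\Gamma$. In $\operatorname{Int}\Gamma$ it is smooth with $\partial_if>0$.
* (Determinant domination.) $f(\lambda)\ge c(\lambda_1\cdots\lambda_n)^{1/n}$ on $[0,\infty)^n$ for some $c>0$.

Put $F(\beta)=f(\lambda(\beta))$. We call $\beta$ *admissible* if $\lambda(\beta)\in\Gamma$, and *strictly admissible* if $\lambda(\beta)\in\operatorname{Int}\Gamma$. The same words apply to a smooth function $v$ through $\chi_v$. We study
$$F(\chi_u)=H(x,u).\tag{1.1}$$

A continuous $u$ is a *subsolution* if, whenever a $C^2$ function $P$ touches $u$ from above at $x$, the form $\chi_P(x)$ is admissible and $F(\chi_P)(x)\ge H(x,u(x))$. It is a *supersolution* if, whenever $P$ touches $u$ from below at $x$ and $\chi_P(x)$ is admissible, $F(\chi_P)(x)\le H(x,u(x))$. A *(viscosity) solution* is both.

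### Previous results

**Existence and uniqueness.** Cheng and Xu [CX1] proved that for $G\in C(M)$ there is a unique constant $c(G)$ such that $F(\chi_u)=e^{G+c(G)}$ has a continuous solution. They proved uniqueness for (1.1) when $H>0$ is strictly increasing in $u$. They asked whether $G_1\ge G_2$ and $G_1\ne G_2$ imply $c(G_1)<c(G_2)$, and showed that this would give uniqueness up to constants when $H$ does not depend on $u$. The question is restated as a conjecture in [CX2], which treats existence for further operators.

The answer was known to be yes when $G_1$ or $G_2$ is smooth, and for $\sigma_k$ when $\omega$ and $\chi$ are closed [CX1]. Uniqueness for the Hermitian Monge–Ampère equation with density bounded away from zero is due to Kołodziej–Nguyen [KN3].

**Regularity.** For the Monge–Ampère equation with density in $L^s$, put $s^*=s/(s-1)$.

* On Hermitian manifolds, every Hölder exponent below $2/(ns^*+1)$ is known [LPT].
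* On Kähler manifolds, the optimal threshold $2/(ns^*)$ was obtained very recently [P3].
* For other Hessian equations, Hölder continuity is known on Kähler manifolds with nonnegative bisectional curvature [CX0].

Without curvature assumptions, the best results I know for these other equations are continuity [KN2, CX1, Fa] and a modulus of continuity $1/|\log d|$ for $\sigma_k$ on Kähler manifolds [P1]. For more regular data there is the gradient estimate of [P2].

### New results

Fix $\kappa\in[1/n,1/2]$ such that $f(t,1,\dots,1)\ge ct^\kappa$ for $t\ge1$, with some $c>0$. One can always take $\kappa=1/n$. For $f=\sigma_k^{1/k}$ with $k\ge2$, one can take $\kappa=1/k$.

**Theorem A.** *Let $n<p\le\infty$. Suppose that $0<\alpha<2\kappa(1-n/p)$, or that $p=\infty$ and $\alpha=2\kappa<1$. Every viscosity solution of $F(\chi_u)=h$ with $0\le h\in C(M)$ satisfies*
$$\|u-\max u\|_{C^\alpha}\le C,$$
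*where $C$ depends only on $M,\omega,\chi,f,p,\alpha$ and an upper bound for $\|h\|_{L^p}$.*

Thus every $\alpha<2/n-2/p$ is allowed for every $f$. With $s=p/n$ this threshold is $2/(ns^*)$, so Theorem A extends the threshold of [P3] to all Hermitian manifolds and all operators above. The threshold is optimal for $\sigma_n^{1/n}$. For $\sigma_k^{1/k}$ and $p=\infty$, the threshold $2/k$ is optimal (Example 3.1).

For $0\le h\in C(M)$ define
$$\Lambda(h)=\inf\Big\{\max_M\frac{h}{F(\chi_v)}:\ v\text{ smooth and strictly admissible}\Big\}.$$
A closely related min–max constant was introduced by Guo and Song; see [CX2].

**Theorem B.** *Let $H\ge0$ be continuous on $M\times\mathbb R$ and nondecreasing in the second variable. Then (1.1) has a viscosity solution if and only if $\Lambda(H(\cdot,s_0))=1$ for some $s_0\in\mathbb R$. In particular, if $0\le h\in C(M)$ and $h\not\equiv0$, then $F(\chi_u)=ch$ is solvable exactly for $c=1/\Lambda(h)$.*

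So $c(G)=-\log\Lambda(e^G)$. The criterion holds if $H(\cdot,s_-)\le F(\chi)\le H(\cdot,s_+)$ for some $s_\pm$. The arXiv statement of [CX1, Theorem 1.1(2)] lists only the second inequality, but a large constant $H$ shows that this alone does not suffice.

**Theorem C.** *Let $f=\sigma_k^{1/k}$ with $2\le k\le n$. If $h'\ge h>0$ are continuous and $h'\ne h$, then $\Lambda(h')>\Lambda(h)$. If $H>0$ is continuous and nondecreasing in the second variable, then any two solutions of (1.1) differ by a constant.*

**Theorem D.** *There are data $(M,\omega,\chi,f)$ satisfying all the hypotheses above, with $M$ projective of dimension $6$, and continuous functions $0<h\le h_0$ with $h\ne h_0$, such that:*

1. *$\Lambda(h)=\Lambda(h_0)=1$;*
2. *$F(\chi_u)=h$ has two viscosity solutions whose difference is not constant.*

Theorem D disproves the Cheng–Xu conjecture. I do not decide uniqueness for other particular operators, such as the $p$-fold sum operator. I also do not determine the optimal exponent for $\sigma_k$ when $k<n$ and $p<\infty$.

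## 2. Preliminaries

Admissible forms at a point make up a convex cone on which $F$ is concave. Hence $F(\beta+\beta')\ge F(\beta)+F(\beta')$ for admissible $\beta,\beta'$. Fix $\varepsilon_0>0$ such that $\chi-\varepsilon_0\omega$ is admissible.

Let $u$ be a subsolution for $h$, let $v$ be smooth, and let $0<s<1$. Since $\chi_v=(1-s)\chi_{v/(1-s)}+s\chi$, we have
$$F(\chi_v)\ge(1-s)h+sF(\chi)\quad\text{at a maximum point of }(1-s)u-v.\tag{2.1}$$

We use three known results.

**(G)** [Ga]. If $T$ is a smooth strictly positive $(n-1,n-1)$-form, then $dd^c(e^wT)=0$ for some smooth $w$.

**(S)** ([CX1, Theorem 3.1], based on [Sz]). For smooth $h>0$ there is $c>0$ such that $F(\chi_v)=ch$ has a smooth strictly admissible solution. The equation $F(\chi_v)=e^{G(x,v)}$ also has one if $G$ is smooth, $\partial_sG>0$, and $G(x,s)\to\pm\infty$ as $s\to\pm\infty$.

**(MA)** ([TW], [DK], [KN1, Lemma 5.9]). For smooth $g\ge1$ there are $c>0$ and a smooth $\psi$ with $\omega_\psi:=\omega+dd^c\psi>0$ and $\omega_\psi^n=cg\,\omega^n$. For each $s>1$, both $1/c$ and $\operatorname{osc}\psi$ are bounded in terms of $M,\omega,s$ and $\|g\|_{L^s}$.

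Let $q>n$, let $g\ge0$ be bounded and upper semicontinuous, and let $b>\|g\|_q$. Choose a smooth $\tilde g>g$ with $\|\tilde g\|_q\le b$, and apply (MA) to $1+(\tilde g/b)^n$. By determinant domination we obtain a smooth $\psi$ with
$$\omega_\psi>0,\qquad -C_q\le\psi\le0,\qquad g\le C_q\,b\,F(\omega_\psi).\tag{2.2}$$

The next lemma is essentially in [CX1]. Its proof uses auxiliary Monge–Ampère equations as in [GPT, GL].

**Lemma 2.1.** *For $p>n$, the set $\mathcal F$ of smooth admissible $u$ with $\max u=0$ and $\|F(\chi_u)\|_p\le A$ is relatively compact in $C(M)$.*

*Proof.* Since $\operatorname{tr}_\omega\chi_u\ge0$ and $\max u=0$, the set is relatively compact in $L^1$.

Let $u\in\mathcal F$ and $h=F(\chi_u)$. Let $v$ be smooth and admissible, let $0<s\le1$, and fix $n<q<p$. Put
$$w=(1-s)v-u,\qquad S=\{w\ge\max w-C_q\varepsilon_0s\}.$$
Apply (2.2) to $g=h1_S$. The maximum of $w+s\varepsilon_0\psi$ is attained in $S$, and there
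$$\chi_u\ge(1-s)\chi_v+s(\chi-\varepsilon_0\omega)+s\varepsilon_0\omega_\psi.$$
So $s\varepsilon_0F(\omega_\psi)\le h\le C_qbF(\omega_\psi)$ at that point. Hence $\|h1_S\|_q\ge cs$, and Hölder's inequality gives $|S|\ge cs^N$, where $1/N=1/q-1/p$.

Taking $s=1$ and using the $L^1$ bound gives $\|u\|_\infty\le C$. Taking $v\in\mathcal F$ then gives
$$\max(v-u)\le Cs+Cs^{-N}\|v-u\|_1.$$
Thus $L^1$-Cauchy sequences in $\mathcal F$ are uniformly Cauchy. ∎

The following approximation is in the spirit of Berman [Be].

**Lemma 2.2.** *Let $u$ solve $F(\chi_u)=h$, where $0\le h\in C(M)$. There are smooth strictly admissible $v_j\to u$ with $F(\chi_{v_j})\le h+o(1)$, both uniformly. If $h>0$, then $F(\chi_{v_j})\to h$ uniformly.*

*Proof.* Choose smooth $h_j,u_j$ with $h<h_j\le h+1/j$ and $|u_j-u|\le j^{-2}$. Solve
$$F(\chi_{v_j})=h_je^{j(v_j-u_j)}.$$
At a maximum of $v_j-u$, the supersolution property gives $v_j\le u_j$. Hence $v_j\le u+j^{-2}$ on $M$, and $F(\chi_{v_j})\le h_je^{2/j}$.

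By (2.1) with $s=j^{-2}$,
$$v_j-u\ge\frac{a_j}{j}-Cj^{-2},\qquad a_j=\min_M\log\frac{(1-s)h+sF(\chi)}{h_j}.$$
Here $a_j\ge-C-2\log j$ in general, and $a_j\to0$ if $h>0$. ∎

**Lemma 2.3.** *$\Lambda$ is monotone, homogeneous and subadditive, and $c\|h\|_1\le\Lambda(h)\le C\|h\|_q$ for each $q>n$. In particular $\Lambda$ is continuous. If $F(\chi_u)=h$ has a viscosity solution, then $\Lambda(h)=1$.*

*Proof.* Monotonicity and homogeneity are clear, and subadditivity follows from the concavity of $F$. For the upper bound take $v=\varepsilon_0\psi$ with $\psi$ from (2.2). For the lower bound, concavity and symmetry give $F\le C\operatorname{tr}_\omega$. So (G), applied to $\omega^{n-1}$, gives $\int F(\chi_v)\omega^n\le C$ for every admissible $v$.

Now let $u$ be a solution. For strictly admissible $v$ we have $F(\chi_v)\le h$ at a maximum of $v-u$. Hence $\Lambda(h)\ge1$.

Conversely, take smooth $h_j>h$ tending uniformly to $h$, and solve $F(\chi_{v_j})=c_jh_j$. For fixed $s$, (2.1) gives $c_j\ge1-s$ when $j$ is large. Hence $\Lambda(h)\le1$. ∎

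## 3. Proof of Theorem A

We use the two-point method of Ishii–Lions [IL] with an exponential weight. The weight contains a fixed admissible function close to $u$, a device used for gradient estimates in [P2]. The main new step is to compare the Hessians at the two points one eigenvalue at a time. This only requires a correspondence between unit vectors, not a unitary map.

By Lemma 2.2 it suffices to bound the seminorm $[u]_\alpha$ on $\mathcal F$. Suppose instead that $u=u_j\in\mathcal F$ and $L:=[u]_\alpha\to\infty$. By Lemma 2.1 we may assume that $u_j$ converges uniformly. We suppress $j$. All constants are independent of $j$, and $o(1)$ refers to $j\to\infty$.

Choose points $x_0\ne y_0$ realizing the seminorm, and put
$$r=d(x_0,y_0),\qquad \delta=u(y_0)-u(x_0)=Lr^\alpha.$$
Then $r\to0$ and $\delta/r\to\infty$. By equicontinuity, $\delta\to0$.

### Step 1. The right-hand side

Let $h=F(\chi_u)$. There is a smooth $\psi$ with $\omega_\psi>0$, $-C\le\psi\le0$ and
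$$h\le C\big(r^{\alpha-2\kappa}+r^\alpha F(\omega_\psi)\big).\tag{3.1}$$
If $p=\infty$, take $\psi=0$. Otherwise let $q=p\big(1-\frac{\alpha}{2\kappa}\big)\in(n,p)$. Then
$$\|(h-r^{\alpha-2\kappa})_+\|_q\le A^{p/q}r^{(\alpha-2\kappa)(1-p/q)}=A^{p/q}r^\alpha,$$
and (2.2) applies.

### Step 2. The test function

Fix $\gamma\in(\alpha,1)$. Step 3 produces a constant $C_0$ depending only on $M,\omega,\chi,\gamma$. Set
$$B=(C_0+3)/\varepsilon_0,\qquad K=C_0(2B+1)^2.$$
Fix $\tilde u=u_{j_0}+1/(4K)$, with $j_0$ so large that $0\le\tilde u-u\le1/(2K)$ for $j\ge j_0$. Let $D=1+\max|\partial\tilde u|$, and define
$$\phi=Bu-K(\tilde u-u)^2-1,\qquad \Psi(x,y)=\delta e^{\phi(y)}\Big(\frac{d(x,y)}r\Big)^\gamma,\qquad P=u-\theta\delta\psi.$$
Note that $-C\le\phi\le-1$.

For small $\theta>0$, the function $u(y)-P(x)-\Psi(x,y)$ is at least $\delta/4$ at $(x_0,y_0)$. Let $(x,y)$ be a maximum point, and put $d=d(x,y)$. Then
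$$\tfrac14\le(d/r)^\alpha-e^{\phi(y)}(d/r)^\gamma.$$
So $d\asymp r$ and $\Psi\asymp\delta$, with constants independent of $\theta$. Fix $\theta$, independent of $j$, so small that $\theta\delta\le\Psi(x,y)$.

At $y$ put $s=2K(\tilde u-u)\in[0,1]$, $b=\partial(u-\tilde u)$ and $a=\partial\phi$. Then
$$a=(B+s)b+B\,\partial\tilde u,\qquad dd^c\phi=B\,dd^cu+s\,dd^c(u-\tilde u)-2K\,ib\wedge\bar b.$$
Regard $(1,1)$-forms as Hermitian forms. Put $Y=\chi_P(x)$ and, at $y$,
$$X=\chi_u-\Psi\big(dd^c\phi+2K\,ib\wedge\bar b\big)=\big(1-(B+s)\Psi\big)\chi_u+s\Psi\chi_{\tilde u}+B\Psi\chi.$$
Since $\Psi\to0$, the choice of $B$ gives, for large $j$,
$$\lambda(X)-(C_0+3)\Psi\mathbf 1\in\Gamma,\qquad \mathbf 1=(1,\dots,1).\tag{3.2}$$

Choose holomorphic coordinates, with uniform bounds, in which $x=0$ and $g_{i\bar j}(0)=\delta_{ij}$. Write $\xi=y-x$, and normalize the Riemannian metric to be $g_{i\bar j}\xi^i\bar\xi^j$. Since $d^2$ is smooth near the diagonal,
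$$\log d(x,x+\xi)=\rho_0+\rho_1,\qquad\rho_0=\tfrac12\log\big(g_{i\bar j}(x)\xi^i\bar\xi^j\big),$$
where for $1\le l+m\le2$,
$$|D_x^lD_\xi^m\rho_0|\le C|\xi|^{-m},\qquad |D_x^lD_\xi^m\rho_1|\le C|\xi|^{1-m}.\tag{3.3}$$

The first-order condition in $y$ is $\partial u=\Psi(a+\gamma\,\partial_\xi\log d)$. It gives
$$\big(1-(B+s)\Psi\big)\,b=\frac{\gamma\Psi}{2|\xi|^2}\langle\,\cdot\,,\xi\rangle+O(1).\tag{3.4}$$
In particular $|a||\xi|=o(1)$. Recall also that $|\xi|=o(\Psi)$.

### Step 3. Comparison of eigenvalues

Order eigenvalues decreasingly. We claim that
$$\lambda_k(Y)\ge\lambda_k(X)-(C_0+1)\Psi\qquad(1\le k\le n).\tag{3.5}$$

Define $N\eta'=\eta'+\frac2\gamma a(\eta')\xi$. This linear map is $I+o(1)$, so it is invertible. For a unit vector $\eta'$ at $y$, put
$$\tau=-\frac2\gamma a(\eta'),\qquad \eta=\frac{N\eta'}{|N\eta'|},\qquad \zeta=N\eta'-\eta,\qquad \vartheta=\frac{|\langle\eta',\xi\rangle|}{|\xi|}.$$
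Then $\eta$ is a unit vector at $x$, and $\eta'-\eta=\tau\xi+\zeta$. Moreover,
$$|\zeta|\le\big||N\eta'|^2-1\big|\le C|\xi|+2\vartheta|\tau||\xi|+|\tau|^2|\xi|^2.$$
Hence $|\zeta|^2/|\xi|^2\le CE$, where $E$ denotes a quantity of the form
$$E=1+|a(\eta')|^2\big(\vartheta^2+o(1)\big).$$
In this step $C$ depends only on $M,\omega,\chi,\gamma$, and $o(1)$ is uniform in $\eta'$.

Restrict to the complex line $z\mapsto(x+z\eta,\,y+z\eta')$. On it, $\rho_0$ equals
$$\log|1+z\tau|+\rho_0\Big(z\eta,\ \xi+\frac{z}{1+z\tau}\zeta\Big).$$
The first term is harmonic, with $z$-derivative $\tau/2$ at $0$. The second is $\rho_0$ composed with a holomorphic curve of velocity $(\eta,\zeta)$. Since $a(\eta')+\gamma\tau/2=0$, the bounds (3.3) give, at $z=0$,
$$|\partial_z\log\Psi|^2\le CE,\qquad \partial_z\partial_{\bar z}\log\Psi\le dd^c\phi(\eta')+CE.$$
Also,
$$\chi|_y(\eta')-\chi|_x(\eta)\le C(|\xi|+|\tau||\xi|+|\zeta|)\le C\Psi E.$$
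The second-order condition at the maximum therefore yields
$$X(\eta')-Y(\eta)\le\Psi\big(C_0E-2K|b(\eta')|^2\big).\tag{3.6}$$
This defines $C_0$. There are two cases.

* If $|b(\eta')|\ge D$, then $|a(\eta')|\le(2B+1)|b(\eta')|$. As $\vartheta^2+o(1)\le2$, we get $C_0E\le C_0+2K|b(\eta')|^2$.
* If $|b(\eta')|\le D$, then $a(\eta')$ is bounded. By (3.4) and $\Psi/|\xi|\to\infty$, we have $\vartheta=o(1)$. So $E=1+o(1)$.

In both cases $Y(\eta)\ge X(\eta')-(C_0+1)\Psi$ for large $j$.

Choose a $k$-dimensional subspace $V$ on whose unit vectors $X\ge\lambda_k(X)$. Every unit vector of $NV$ is the vector $\eta$ associated with some unit $\eta'\in V$. The min–max principle now gives (3.5).

### Step 4. A gain in the trace

Take a real orthonormal basis $e_1=\xi/|\xi|,e_2,\dots,e_{2n}$ at $x$, and an orthonormal basis $e_i'=e_i+O(|\xi|)$ at $y$. Differentiate along the real lines through $(x,y)$ with velocities $(-e_1,e_1')$ and $(e_i,e_i')$, $i\ge2$.

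By (3.3) and $|a||\xi|=o(1)$, the first line gives
$$(\log\Psi)'=\frac{2\gamma+o(1)}{|\xi|},\qquad(\log\Psi)''=D^2\phi(e_1',e_1')-\frac{4\gamma+o(1)}{|\xi|^2}.$$
The others give $(\log\Psi)'=o(1/|\xi|)$ and $(\log\Psi)''=D^2\phi(e_i',e_i')+O(1)$.

The trace of a coordinate real Hessian is $4\operatorname{tr}_\omega dd^c$. Summing the $2n$ second-order conditions therefore gives
$$\operatorname{tr}_\omega dd^cP(x)-\operatorname{tr}_\omega(dd^cu-\Psi\,dd^c\phi)(y)\ge\big(\gamma(1-\gamma)+o(1)\big)\frac{\Psi}{|\xi|^2}.$$
Since $X\le\chi_u-\Psi\,dd^c\phi$ and $\delta/r^2\to\infty$, it follows that
$$\operatorname{tr}Y-\operatorname{tr}X\ge c\,\delta/r^2.\tag{3.7}$$

### Step 5. Conclusion

Put $\mu=\lambda(Y)-\lambda(X)+(C_0+1)\Psi\mathbf 1$. By (3.5) all entries of $\mu$ are nonnegative. By (3.7) one of them is at least $c\delta/r^2$. We have
$$\lambda(Y-\theta\delta\omega)=\big[\lambda(X)-(C_0+3)\Psi\mathbf 1\big]+(2\Psi-\theta\delta)\mathbf 1+\mu.$$
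By (3.2), $Y-\theta\delta\omega$ is admissible and
$$F(Y-\theta\delta\omega)\ge f(\Psi\mathbf 1+\mu)\ge c\,\delta r^{-2\kappa}.$$
Since $\chi_u(x)=(Y-\theta\delta\omega)+\theta\delta\,\omega_\psi$, we obtain
$$h(x)\ge c\,\delta r^{-2\kappa}+\theta\delta F(\omega_\psi)\ge c'L\big(r^{\alpha-2\kappa}+r^\alpha F(\omega_\psi)\big).$$
This contradicts (3.1) as $L\to\infty$. Theorem A is proved. ∎

**Example 3.1 (optimality).** This is a variant of Pliś's example [Pl]. Let $M$ be a flat torus, $\chi=\omega$ and $f=\sigma_k^{1/k}$. In a ball where $\omega=dd^c|z|^2$, write $z=(z_1,z')$. For $\beta>0$ and an integer $m\ge1$, put
$$R=(|z_1|^2+|z'|^{2m}+\epsilon^2)^{1/2}.$$
Then $R^\beta$ is plurisubharmonic, and
$$dd^cR^\beta\le C\big(R^{\beta-2}|dz_1|^2+R^{\beta-2/m}|dz'|^2\big).$$
Hence $F(dd^cR^\beta)\le CR^{\beta-2/k-2/m}$. Since $R\ge|z_1|$, this is bounded in $L^p$, uniformly in $\epsilon$, if $\beta>2/k-2/p$ and $m$ is large.

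For small fixed $c$, take a regularized maximum of $c(1+R^\beta)-|z|^2$ and $0$. It extends by zero to a smooth admissible function on $M$. These functions have $\|F(\chi_u)\|_p\le C$, but as $\epsilon\to0$ they are unbounded in $C^\alpha$ for every $\alpha>\beta$. So no exponent above $2/k-2/p$ is possible. This matches Theorem A when $k=n$ or $p=\infty$.

## 4. Proof of Theorem B

If $u$ solves (1.1), Lemma 2.3 gives
$$\Lambda(H(\cdot,\min u))\le1\le\Lambda(H(\cdot,\max u)).$$
By continuity, $s_0$ exists.

Conversely, suppose $\Lambda(H(\cdot,s_0))=1$. Choose smooth $H_j>0$, nondecreasing in the second variable, that converge locally uniformly to $H$. After multiplying by constants tending to $1$, we may assume $\Lambda(H_j(\cdot,s_0))=1$. By (S) and Lemma 2.3 we can solve
$$F(\chi_{w_j})=H_j(x,s_0),\quad\max w_j=s_0,\qquad\text{and then}\qquad F(\chi_{v_j})=H_j(x,v_j)e^{(v_j-w_j)/j}.$$
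The $w_j$ are uniformly bounded by Lemma 2.1.

At a minimum of $v_j-w_j$ we have $F(\chi_{v_j})\ge H_j(x,s_0)$, which forces $v_j\ge w_j$. At a maximum of $v_j-w_j$ we have $F(\chi_{v_j})\le H_j(x,s_0)$, which forces $v_j\le s_0$ at that point. Hence
$$0\le v_j-w_j\le\operatorname{osc}w_j\le C.$$
By Lemma 2.1 a subsequence of $v_j$ converges uniformly. The limit solves (1.1), by stability of viscosity solutions. The last assertion of the theorem follows because $\Lambda(h)>0$ when $h\not\equiv0$. ∎

## 5. Proof of Theorem C

We show that the invariant measure of the linearized operator gives a definite mass to every set of positive volume. The combination of a level-set energy estimate with the Poincaré inequality is inspired by [KN3]. Here it is applied to the Gauduchon factor.

Let $u$ be smooth and strictly admissible, with $\max u=0$ and $A^{-1}\le h:=F(\chi_u)\le A$. Constants depend only on $A$ and the fixed data. Put $T=\chi_u^{k-1}\wedge\omega^{n-k}$ and $\sigma_j=\sigma_j(\lambda(\chi_u))$.

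**Lemma 5.1.** *We have $\int\sigma_1\,\omega^n\le C$, $\int|dd^cT|\le C$, and $T\ge c\,\sigma_1^{-1}\omega^{n-1}$.*

*Proof.* Order $\lambda_1\ge\dots\ge\lambda_n$. Deleting an entry maps the open Gårding cone $\Gamma_j$ into $\Gamma_{j-1}$. For $j\le k-1$, repeated deletion of the largest entry gives
$$\sigma_j\ge\lambda_1\cdots\lambda_j,\qquad \lambda_{j+1}+\dots+\lambda_n>0.$$
Thus $|\lambda_i|\le n\lambda_{j+1}$ for $i>j$. So every product of $j$ distinct entries has absolute value at most $C\sigma_j$.

Since $d\chi_u=d\chi$, the form $dd^c(\chi_u^j\wedge\omega^{n-1-j})$ is a sum of powers $\chi_u^i$, $i\le j$, wedged with fixed smooth forms. Therefore
$$|dd^c(\chi_u^j\wedge\omega^{n-1-j})|\le C\sum_{i\le j}\sigma_i\,\omega^n\qquad(j\le k-1).$$
In $\int\chi_u^{j+1}\wedge\omega^{n-1-j}$, write one factor as $\chi+dd^cu$ and integrate by parts. As $\|u\|_\infty\le C$, this gives $\int\sigma_{j+1}\le C\sum_{i\le j}\int\sigma_i$. The first two claims follow by induction.

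The least eigenvalue of $T$ is a constant multiple of $\sigma_{k-1}(\lambda')$, where $\lambda'=(\lambda_2,\dots,\lambda_n)$. If $\sigma_k(\lambda')>0$, the Newton–Maclaurin inequalities give $\sigma_k(\lambda')\le C\lambda_1\sigma_{k-1}(\lambda')$. Otherwise this inequality is trivial. Since $\lambda_1\le\sigma_1$,
$$A^{-k}\le\sigma_k=\lambda_1\sigma_{k-1}(\lambda')+\sigma_k(\lambda')\le C\sigma_1\sigma_{k-1}(\lambda').\qquad∎$$

**The invariant measure.** Choose $w$ with $dd^c(e^wT)=0$. Normalize it so that $\nu=e^wh^{k-1}\omega^n$ satisfies $\int h\,d\nu=1$. For admissible $v$, concavity gives
$$F(\chi_v)\le h+c_{n,k}\,h^{1-k}\,\frac{dd^c(v-u)\wedge T}{\omega^n}.$$
Hence $\int F(\chi_v)\,d\nu\le1$. For continuous $g\ge0$ it follows that
$$\int g\,d\nu\le\Lambda(g)\le C\|g\|_{2n}.\tag{5.1}$$
By duality, $\nu(S)\le C|S|^{1/(2n)}$ for Borel sets $S$. Also $\nu(M)\ge1/A$ and $\nu(\{w<-t\})\le Ce^{-t}$. So there are $C_1,c_1>0$ with
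$$|\{w\ge-C_1\}|\ge c_1.\tag{5.2}$$

For $t\ge1$ let $J=[-C_1-t,-C_1]$. Choose a smooth nondecreasing $\beta$ with $\beta'=1$ on $J$ and $|\beta|\le t$. Define $\Theta$ by $\Theta'(s)=e^{-s}\beta'(s)$. Then
$$e^w\,dd^c\Theta(w)=dd^c\beta(w)-\beta'(w)\,i\partial w\wedge\bar\partial w.$$
Wedge with $T$ and integrate. The left side contributes zero, so
$$\int_{\{w\in J\}}i\partial w\wedge\bar\partial w\wedge T\le\int\beta(w)\,dd^cT\le Ct.$$
Lemma 5.1 and the Cauchy–Schwarz inequality give $\int_{\{w\in J\}}|\nabla w|\,\omega^n\le C\sqrt t$.

Apply the $L^1$ Poincaré inequality to the truncation of $w$ to $J$. Together with (5.2), it gives
$$|\{w\le-C_1-t\}|\le Ct^{-1/2}.$$
Consequently $\nu(S)$ has a positive lower bound depending only on $A$ and $|S|>0$. By (5.1), for every continuous $g\ge0$ with $g\not\equiv0$,
$$\Lambda(h+g)\ge1+\int g\,d\nu\ge1+c(A,g),\qquad c(A,g)>0.$$

By (S) and Lemma 2.3, this holds for all smooth $h$ with $\Lambda(h)=1$ and $A^{-1}\le h\le A$. The bound passes to uniform limits. Strict monotonicity for continuous $h>0$ follows by approximation and homogeneity.

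**Uniqueness.** We follow the reduction in [CX1]. Suppose $u_1,u_2$ are solutions and $u_1-u_2$ is not constant. After exchanging them if necessary, $\max(u_1-u_2)>0$. Choose a compact neighbourhood $V\ne M$ of the maximum set on which $u_1>u_2$. Then the functions $h_i=H(\cdot,u_i)$ satisfy $h_1\ge h_2$ on $V$.

Lowering $h_1$ outside $V$ makes $\Lambda$ less than $1$. So there is a smooth admissible $v$ with $F(\chi_v)>h_1$ on $V$. Let $v_j\to u_1$ be given by Lemma 2.2.

For small fixed $s>0$ and large $j$, the maximum of $(1-s)v_j+sv-u_2$ is attained in $V$. At that point,
$$(1-s)F(\chi_{v_j})+sF(\chi_v)\le h_2\le h_1.$$
Since $F(\chi_{v_j})\to h_1$ uniformly, this is impossible for large $j$. ∎

**Example 5.2 (positivity is needed, even for Monge–Ampère).** Let $\omega_1,\omega_2$ be the Fubini–Study forms on $\mathbb P^1\times\mathbb P^1$. On $\mathcal O(-1,1)$ minus its zero section, let $t$ be the logarithm of the squared norm. Then $dd^ct=\omega_1-\omega_2$. Take the compact quotient by the dilation $t\mapsto t+14$, and put $\chi=\omega=i\partial t\wedge\bar\partial t+\omega_1+\omega_2$. For $u=u(t)$,
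$$\omega_u^3=(1+u'')(1-u'^2)\,\omega^3.$$

For $|s|\le1$ define $u_s'$ as follows.

* On $[0,1]$ it is a fixed smooth function of mean zero that increases from $-1$ to $1$ and is flat at both ends.
* On $[1,7]$ it is $4+s-t$, truncated to $[-1,1]$.
* On $[7,14]$ repeat this with $-s$ in place of $s$.

Then $u_s'$ has mean zero, so $u_s$ is periodic. The $u_s$ are $\omega$-plurisubharmonic, piecewise smooth and $C^{1,1}$, and they have the same smooth Monge–Ampère density. At the corners of $u_s'$ both one-sided forms $\omega_{u_s}$ are degenerate, so the $u_s$ are also viscosity solutions. They are distinct modulo constants.

## 6. Proof of Theorem D

We construct a function of two real variables whose Hessian blows up, very slowly, along a closed curve with one cusp. The equation degenerates along this curve in such a way that the enclosed region alone determines the solvability constant. Two such regions give non-uniqueness.

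### 6.1. The operator

For $\lambda\in\mathbb R^6$ and $|J|=3$ put $\lambda_J=\sum_{j\in J}\lambda_j$. Let $\Gamma=\{\lambda:\lambda_J\ge0\text{ for all }J\}$, and define
$$g=\Big(\prod_{|J|=3}\lambda_J\Big)^{1/20},\qquad\Theta(s)=\frac1{\log(3-\log s)},\qquad f=\sigma_1\,\Theta(g/\sigma_1),$$
with $\Theta(0)=0$ and $f(0)=0$. The function $g$ is concave. Since $\sum_J\lambda_J=10\sigma_1$, we have $g\le\sigma_1/2$.

With $m=3-\log s$, we have $1/\Theta'(s)=sm\log^2m$. This is increasing in $s\in(0,1]$, because $(m-1)\log m>2$ for $m\ge3$. So $\Theta$ is increasing and concave.

It follows that $(a,b)\mapsto a\Theta(b/a)$ is concave, nondecreasing in $a$, and has positive $b$-derivative. Hence $f$ is concave with $\partial_if>0$. On the positive orthant,
$$f\ge\Theta(1)g\ge3\Theta(1)(\lambda_1\cdots\lambda_6)^{1/6}.$$
Thus $f$ satisfies all the hypotheses of Section 1.

### 6.2. The cusp

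Work in a small neighbourhood of the origin of the $(t,y)$-plane. Let $\ell(z)=\log\log(1/|z|)$. Let $W$, $P(a,\cdot)$, $Q(a,\cdot)$ be the even $C^1$ functions vanishing at $0$ with
$$W''=\ell,\qquad P_{zz}=(\ell(z)-\ell(a))_+,\qquad Q_{zz}=1_{\{|z|<a\}}.$$
Set $P=Q=0$ for $a=0$. We have $|Q_z|\le a$ and $|P_z|\le\int_0^a dz/\log(1/z)\le a$.

Define smooth functions of $t$ by
$$\eta=\begin{cases}e^{1/t},&t<0,\\0,&t\ge0,\end{cases}\qquad\tau=\eta^2,\qquad\rho=e^{-1/(2|t|)}.$$
For $t<0$ we have $\tau\ll\eta\ll\rho=\eta^{1/2}$. Put
$$u_0=W(y)-P(\rho,y)+P(\tau,y-\eta)+P(\tau,y+\eta),\qquad X_\pm=\partial_t\pm\eta'\partial_y.$$
Let $\Sigma^0=\{t\le0,\ |y|=\eta\}$. Put $d=\big||y|-\eta\big|$ for $t<0$, and $d=\max(|y|,\rho)$ for $t\ge0$.

**Lemma 6.1.**

1. *$u_0$ is $C^1$, and it is $C^2$ off $\Sigma^0$. Its Hessian is integrable and bounded below, and $\Delta u_0/\ell(d)\to1$ at the origin. Moreover $u_0(0,y)=W(y)$, and $u_0-W(|y|-\eta)$ is smooth near $\Sigma^0\setminus\{0\}$.*
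2. *There are smooth $c_\pm$ such that $m_\pm=X_\pm u_0+c_\pm$ vanishes exactly on $\{t\le0,\ y=\pm\eta\}$, and $d^2\le\min(m_+,m_-)\le Cd$.*

*Proof.* (1) Let $a(t)$ be $\rho$ or $\tau$. Where $a>0$ we have $\ell(a)=-\log|t|+\text{const}$. Hence $R(t,z)=P(a(t),z)$ satisfies
$$R_t=Q(a,z)/t.\tag{6.1}$$
The function $Q$ is $C^1$ in $(a,z)$, and $a$ is flat at $t=0$. So $R_t,R_z,R_{tt},R_{tz}$ are continuous, including across $t=0$. Therefore $D^2u_0$ equals a continuous bounded term plus
$$\ell(\max(|y|,\rho))\,dy^2+\sum_\pm\big(\ell(y\mp\eta)-\ell(\tau)\big)_+(dy\mp\eta'dt)^2,$$
where the sum is present only for $t<0$.

For $t<0$ we have $\ell(\tau)-\ell(\rho)=\log4$. So the displayed coefficients add up to $\ell(d)+O(1)$, and the statements about the Hessian follow. For $d<\tau$, the function $u_0-W(|y|-\eta)$ is a quadratic polynomial in $y$ with coefficients smooth in $t<0$.

(2) For $t<0$, (6.1) gives
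$$X_+u_0=\frac{Q(\rho,y)-Q(\tau,y-\eta)-Q(\tau,y+\eta)}{|t|}+\eta'\big[W'(y)-P_z(\rho,y)\big]+2\eta'P_z(\tau,y+\eta).$$
Its first-order Taylor polynomial in $y$ at $y=\eta$ is
$$\mathcal T=\frac{\eta y-\eta^2/2-\tau(y+\eta)+\tau^2/2}{|t|}+\eta'\ell(\rho)y+2\eta'P_z(\tau,\tau).$$
Since $\frac d{dt}P_z(\tau,\tau)=\tau/t$, the function $\mathcal T$ extends smoothly by zero to $t\ge0$. The Taylor remainders of the three terms are estimated as follows.

* The first term is convex in $y$, so its remainder is nonnegative.
* The second remainder vanishes for $|y|\le\rho$. Otherwise its absolute value is at most $|\eta'|\ell(\rho)|y|\le4|\eta'|\ell(\rho)\rho^{-1}(y-\eta)^2$.
* The third remainder vanishes for $y\ge0$. Otherwise its absolute value is at most $4|\eta'|\tau\le4|\eta'|(y-\eta)^2$.

Thus $X_+u_0-\mathcal T\ge-(y-\eta)^2$ for small $t\le0$. For $t>0$ we have
$$X_+u_0=-Q(\rho,y)/t\ge-y^2-\rho^2/t^2.$$
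Set
$$c_+=-\mathcal T+2(y-\eta)^2+2\cdot1_{\{t>0\}}\,\rho^2/t^2,\qquad c_-(t,y)=c_+(t,-y).$$
Then $m_\pm\ge(y\mp\eta)^2+1_{\{t>0\}}\rho^2\ge d^2$, and the zero sets are as stated.

For the upper bound, assume by symmetry that $y\ge0$. If $t<0$, then $m_+$ is uniformly Lipschitz in $y\ge0$ and vanishes at $y=\eta$. If $t\ge0$, then $m_+\le c_+\le Cd$. ∎

### 6.3. The planar construction

Complete the cusp to a heart-shaped Jordan curve $\Sigma$. We take it symmetric in $y$, smooth away from $0$, containing $\{1\}\times[-3,3]$, and meeting $\{y=0\}$ only at $0$ and $(1,0)$. Let $E$ be the closed region it bounds. Near $0$, $E$ is the complement of $\{t<0,\ |y|<\eta\}$.

Put $I=\{1\}\times[-2,2]$. Let $\Sigma_\pm\subset\{\pm y\ge0\}$ be the closed arc from $(1,\pm1)$ to $0$. Every point of $\Sigma\setminus\{0\}$ lies in the relative interior of $I$, $\Sigma_+$ or $\Sigma_-$.

We carry out the following construction simultaneously for two disjoint translates $E_1,E_2$ of $E$, and describe it for one.

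**The function and the vector fields.** Choose a defining function $r$ for $\Sigma\setminus\{0\}$, equal to $|y|-\eta$ along the cusp and to $1-t$ near $I$. By Lemma 6.1 and a partition of unity, there is a compactly supported $C^1$ function $u$, of class $C^2$ off $\Sigma$, such that:

* $u=u_0$ near $0$;
* $u-W(r)$ is smooth near $\Sigma\setminus\{0\}$;
* $u=W(r)$ near $I$.

Its Hessian is integrable and bounded below.

Extend $X_\pm$ from a neighbourhood of $0$ to compactly supported smooth fields
$$X_\pm=\xi\,\partial_t+\beta_\pm\partial_y$$
with the same coefficient $\xi$. We require that $X_\pm r=0$ near $\Sigma_\pm\setminus\{0\}$, that $X_\pm$ is nonzero on $\Sigma_\pm$ and directed along it towards $0$, and that $\xi=0$ near $I$. These conditions are compatible: the two arcs meet only at $0$, where $\xi=1$, and they are vertical near $I$.

Fix $K>\max(|\xi|,|\beta_\pm|)$. For smooth coefficients $c_0,c_\pm$, put
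$$m_\pm[v]=X_\pm v+c_\pm,\qquad m_0[v]=\lambda_{\min}(D^2v)+\xi v_t-Kv_y+c_0.$$
Let $m[v]$ be the minimum of these three quantities.

**Choice of $c_\pm$.** The function $X_\pm u$ is continuous, and it is smooth near $\Sigma_\pm\setminus\{0\}$ because $X_\pm W(r)=0$. We make three local choices.

* Near $0$, use Lemma 6.1.
* Near other points of $\Sigma_\pm$, choose $c_\pm$ so that $m_\pm[u]\ge r^2$ and $m_\pm[u]$ vanishes exactly on $\Sigma_\pm$.
* Elsewhere, take a large constant.

Patching gives $m_\pm[u]\ge0$, with zero set $\Sigma_\pm$.

**Choice of $c_0$.** Near $I$ and off $\Sigma$ we have $m_0[u]=c_0$. There take $c_0\ge r^2$, vanishing exactly on $I$. Patch this with a large constant, so that $m_0[u]$ has a positive lower bound outside each neighbourhood of $I$.

Write $d=|r|$ near points of $\Sigma\setminus\{0\}$. Then $m[u]>0$ off $\Sigma$. Near each $x_*\in\Sigma$ we have
$$d^2/C\le m[u]\le Cd,\qquad\text{and}\qquad\lim_{x\to x_*,\,x\notin\Sigma}\frac{\Delta u}{\ell(d)}\ \text{ exists in }(0,\infty).\tag{6.2}$$
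The limit is $1$ at the cusp and $|\nabla r(x_*)|^2$ elsewhere.

**Lemma 6.2.** *There is a smooth compactly supported $v_0$ with $m[v_0]>0$ everywhere.*

*Proof.* Choose a smooth compactly supported $q$ with $q=\cosh(2Ky)$ near $I$, $q=t+C$ near $0$, and $X_\pm q>0$ on $\Sigma_\pm$. This is possible for large $C$, since $q$ only has to increase along each arc.

For small $\epsilon>0$, the functions $m_\pm[u+\epsilon q]$ have a positive lower bound. Near $I$ and off $\Sigma$,
$$m_0[u+\epsilon q]=c_0+\epsilon(q_{yy}-Kq_y)\ge2K^2\epsilon.$$
Away from $I$, we have $m_0[u+\epsilon q]\ge m_0[u]-C\epsilon$. Hence $m[u+\epsilon q]\ge c>0$ off $\Sigma$.

Since $u\in C^1$, its distributional Hessian is its integrable pointwise Hessian. Let $v_0$ be a fine mollification of $u+\epsilon q$. The claim follows because $\lambda_{\min}$ is concave and the gradients converge uniformly. ∎

**Lemma 6.3.** *If $v$ is smooth and $m[v]>0$ on $E$, then the minimum of $u-v$ over $E$ is not attained on $\Sigma$.*

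*Proof.* Suppose it is attained on $\Sigma_\pm$. The forward trajectory of $X_\pm$ from that point stays in $E$ for a short time; this includes the cusp, where it follows the positive $t$-axis. So $X_\pm(u-v)\ge0$, and $m_\pm[v]\le m_\pm[u]=0$. This is a contradiction.

Otherwise the minimum is attained in the relative interior of $I$. Since $u=0$ on $I$, we get $v_y=0$ and $v_{yy}\le0$ there. As $\xi=c_0=0$ on $I$, this gives $m_0[v]\le0$, again a contradiction. ∎

### 6.4. The manifold

Over $(\mathbb P^1)^4$, with Fubini–Study forms $\omega_1,\dots,\omega_4$, consider the line bundles $\mathcal O(-1,1,0,0)$ and $\mathcal O(1,1,-1,-1)$. Let $M^\circ$ be the fibre product of the complements of their zero sections. Let $M\supset M^\circ$ be the fibre product of their $\mathbb P^1$-compactifications. It is a projective manifold of dimension $6$.

The logarithms of the squared norms define a proper submersion $\pi=(t,y):M^\circ\to\mathbb R^2$, and
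$$dd^ct=\omega_1-\omega_2,\qquad dd^cy=-\omega_1-\omega_2+\omega_3+\omega_4.$$
We identify functions on the plane with their pullbacks. Put
$$(a_1,\dots,a_4)=\Big(\tfrac{K+\xi}2,\ \tfrac{K-\xi}2,\ K+\beta_+,\ K+\beta_-\Big),\qquad(b_1,\dots,b_4)=(-L,\,-L,\,2L+c_+,\,2L+c_-),$$
where $L$ is a large constant. With $\Omega=i\partial t\wedge\bar\partial t+i\partial y\wedge\bar\partial y$, define
$$\omega=\Omega+\sum_j\frac{\omega_j}{a_j},\qquad\chi^0=(2L+c_0)\Omega+\sum_j\frac{b_j}{a_j}\,\omega_j.$$

For $v=v(t,y)$, four eigenvalues of $\chi^0+dd^cv$ are
$$b_1+a_1(v_t-v_y),\qquad b_2-a_2(v_t+v_y),\qquad b_3+a_3v_y,\qquad b_4+a_4v_y.$$
The other two are the eigenvalues of $D^2v+(2L+c_0)\mathrm{Id}$.

The sum of the first two is $-2L+\xi v_t-Kv_y$. Hence $m_+[v]$, $m_-[v]$ and $m_0[v]$ are each sums of three eigenvalues. Take $L$ so large that, for $v=u$ and $v=v_0$, the first two eigenvalues are the smallest. For these two functions the least triple sum is then $m[v]$.

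In particular $\chi:=\chi^0+dd^cv_0$ is strictly admissible. Outside the preimage of a large disc, interpolate convexly from $\chi$ to $\omega$. Further out, keeping $\chi=\omega$, modify $\omega$ so that it extends to a Hermitian metric on $M$. The data $(M,\omega,\chi,f)$ now satisfy the hypotheses of Section 1.

Let $\varphi_0=u-v_0$, extended by zero to $M$, and let $\hat E_i=\pi^{-1}(E_i)$.

**Lemma 6.4.** *$F(\chi_{\varphi_0})$ extends to a positive continuous function $h_0$ on $M$, and $\varphi_0$ is a subsolution for $h_0$. For every smooth strictly admissible $\psi$, each $\hat E_i$ contains a point where $F(\chi_\psi)\le h_0$.*

*Proof.* Off $\pi^{-1}(\Sigma)$, the function $F(\chi_{\varphi_0})$ is continuous and positive. Near $\Sigma$ we have $\sigma_1=\Delta u+O(1)$ and
$$m[u]\le g\le m[u]^{1/20}(10\sigma_1)^{19/20}.$$
By (6.2), $\log(\sigma_1/g)\asymp\log(1/d)$. Consequently
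$$F(\chi_{\varphi_0})=\frac{\Delta u+O(1)}{\ell(d)+O(1)}.$$
By (6.2) this has a finite positive limit at every point of $\Sigma$. So it extends continuously.

No $C^2$ function touches $\varphi_0$ from above on $\pi^{-1}(\Sigma)$, because $W(z)/z^2\to\infty$. At the cusp we use $u_0(0,y)=W(y)$. Hence $\varphi_0$ is a subsolution.

Suppose $F(\chi_\psi)>h_0$ on $\hat E_i$. The group $SU(2)^4\times U(1)^2$ acts holomorphically and is transitive on the fibres of $\pi$. It preserves $\omega,\chi,h_0$ near $\hat E_i$. By averaging and concavity we may assume that $v=\psi+v_0$ is a function of $(t,y)$ there.

Strict admissibility gives $m[v]>0$. By Lemma 6.3, $u-v$ has a local minimum in the interior of $E_i$. There $F(\chi_\psi)\le F(\chi_{\varphi_0})=h_0$, a contradiction. ∎

### 6.5. End of the proof

Let $h$ be continuous, with $0<h\le h_0$ and $h=h_0$ on $\hat E_1\cup\hat E_2$.

**Claim.** *For $i=1,2$ there is a solution $u_i$ of $F(\chi_{u_i})=h$ such that, for every subsolution $\varphi$ for $h$, the maximum of $\varphi-u_i$ is attained on $\hat E_i$.*

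Choose smooth $h_\epsilon>0$ with
$$\big|\log h_\epsilon-\log h+\epsilon\operatorname{dist}(\cdot,\hat E_i)\big|\le\epsilon^2.$$
Solve $F(\chi_{\psi_\epsilon})=e^{c_\epsilon}h_\epsilon$ with $\max\psi_\epsilon=0$. Lemma 6.4 gives $c_\epsilon\le\epsilon^2$.

If $\varphi$ is a subsolution for $h$, then $F(\chi_{\psi_\epsilon})\ge h$ at a maximum point $x_\epsilon$ of $\varphi-\psi_\epsilon$. Hence
$$0\le\epsilon\operatorname{dist}(x_\epsilon,\hat E_i)\le c_\epsilon+\epsilon^2\le2\epsilon^2.$$
Taking $\varphi=\varphi_0$ shows that $c_\epsilon\to0$. By Lemma 2.1, a subsequence of $\psi_\epsilon$ converges uniformly to a solution $u_i$. Since $\operatorname{dist}(x_\epsilon,\hat E_i)\to0$, the claim follows.

By Lemma 2.3, $\Lambda(h)=1$ for every such $h$, including $h_0$. Now fix $h$ with $h<h_0$ outside $\hat E_1\cup\hat E_2$. This proves part (1).

Let $\zeta$ be smooth, equal to $1$ near $\hat E_1$ and to $0$ near $\hat E_2$. On the support of $d\zeta$, the function $\varphi_0$ is $C^2$ and $F(\chi_{\varphi_0})>h$. So $\varphi_0+s\zeta$ is a subsolution for $h$ for all small $|s|$.

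If $u_1-u_2$ were constant, the claim would give
$$\max_{\hat E_1}(\varphi_0-u_1)+s=\max_M(\varphi_0+s\zeta-u_1)=\max_{\hat E_2}(\varphi_0-u_1)$$
for all small $|s|$. This is impossible, which proves part (2). ∎
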